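\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CC}{\mathcal C_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Trapping of directed polymers on supercritical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the high-temperature behavior of the path of a directed polymer on the infinite cluster of supercritical Bernoulli bond percolation in dimensions $d\ge3$. For every small $\beta>0$ and almost every cluster, the polymer of length $n$ travels in $o(n)$ steps to a distance $n/(\log n)^{O(1)}$, and then remains in a single island of polylogarithmic diameter. Its wandering exponent is therefore $1$, against $1/2$ on the full lattice. Along a deterministic sequence of lengths, the same holds for every $\beta>0$ outside the very strong disorder regime. We also show that the crossover from weak to strong disorder occurs when $\beta$ is of order $(\log n)^{-1/2}$.
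\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the trajectories of a directed polymer in an i.i.d.\ space-time environment, when the underlying walk moves on a supercritical percolation cluster $\CC\subseteq\Z^d$, $d\ge3$.
\medskip

On $\Z^d$, $d\ge 3$, the polymer is diffusive in the weak disorder regime, which contains all small inverse temperatures $\beta$ \cite{CY}. Outside this regime, its normalized partition function decays exponentially \cite{JL1,JL2}. Cosco, Seroussi and Zeitouni \cite{CSZ} asked what remains of this picture on $\CC$, where the walk itself is still diffusive \cite{BB,MP}. Nitzschner \cite{N} proved that there is no weak disorder at any $\beta>0$. Cottini and Nitzschner \cite{CN} then proved that for small $\beta$ the decay of the partition function is not exponential. The cluster thus carries a phase with no counterpart on the lattice. These results concern the partition function, and leave open what the polymer does in this phase. We show that it moves almost ballistically for a short while, and then stops.
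\medskip

We turn to the model. Let $d\ge3$ and $p\in(p_c(d),1)$, and let $\Q$ be the law of Bernoulli bond percolation $\mu$ on $\Z^d$ with parameter $p$. Let $\CC$ be the set of sites in infinite clusters, which is a.s.\ connected, and put $\widehat\Q=\Q[\,\cdot\mid0\in\CC]$. Under $P_x=P_{x,\mu}$, the process $(X_t)_{t\ge0}$ is the discrete-time simple random walk on the open edges, started at $x$. Under $\P$, the variables $\omega(t,x)$, $t\ge1$, $x\in\Z^d$, are i.i.d.\ with mean $0$ and variance $1$. We assume that $\lambda(\beta)=\log\E[e^{\beta\omega(1,0)}]$ is finite for all $\beta\ge-a$, for some $a>0$. With $\zeta(t,x)=e^{\beta\omega(t,x)-\lambda(\beta)}$, the normalized partition function and the polymer measure are
\[
W^\beta_{n,\mu}=E_{0,\mu}\Big[\prod_{t=1}^n\zeta(t,X_t)\Big],\qquad
\mathrm dP^{n,\beta}_{0,\mu}=\frac1{W^\beta_{n,\mu}}\prod_{t=1}^n\zeta(t,X_t)\,\mathrm dP_{0,\mu}.
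\]
\emph{Very strong disorder} means that $\mathfrak f(\beta,\mu)=\limsup_n\frac1n\E\log W^\beta_{n,\mu}$ is negative. We write $|\cdot|$ for the sup-norm.

\begin{theorem}\label{t:main}
Let $d\ge3$ and $p\in(p_c(d),1)$. There is $\beta_0>0$ such that for every $\beta\in(0,\beta_0]$ there are $\gamma,\Gamma\in(0,\infty)$ with the following property. For $\widehat\Q$-a.e.\ $\mu$ and all large $n$, there is a set $\mathcal Z_n(\mu)\subseteq\CC$ of at most $(\log n)^\Gamma$ sites, all satisfying
\[
\frac n{(\log n)^\Gamma}\le|z|\le\frac n{(\log n)^\gamma},
\]
such that the events
\[
\mathcal L_n(z)=\big\{|X_t-z|\le(\log n)^\Gamma\text{ for all }t\in[\,n(\log n)^{-\gamma},n\,]\big\}
\]
satisfy:
\begin{enumerate}
\item[(i)] $\P$-a.s., $P^{n,\beta}_{0,\mu}\big[\bigcup_{z\in\mathcal Z_n}\mathcal L_n(z)\big]\ge1-\frac1n$ for all large $n$;
\item[(ii)] with $\P$-probability at least $1-n^{-1/3}$, there is a single $z\in\mathcal Z_n$ with $P^{n,\beta}_{0,\mu}[\mathcal L_n(z)]\ge1-\frac1n$.
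\end{enumerate}
\end{theorem}

In particular, $\log|X_n|/\log n\to1$ under the polymer measure, however close $p$ is to $1$ and however small $\beta$ is. One can take $\gamma=1/2$. The second result covers the entire phase discovered in \cite{CN}, at the price of a restriction on $n$.

\begin{theorem}\label{t:phase}
Let $\beta>0$ be such that $\mathfrak f(\beta,\mu)=0$ with positive $\widehat\Q$-probability. There is a deterministic sequence $N_k\to\infty$ such that the conclusions of Theorem~\ref{t:main} hold for $n\in\bigcup_k[N_k,2N_k]$.
\end{theorem}

By \cite[Theorem 1.1]{CN}, if the environment is unbounded from above, this applies to all $\beta\in(0,\overline\beta_c^{\,\mathrm{cluster}})$, and this interval contains the positive part of the $L^2$-region of $\Z^d$. The closing remark of \cite{CN} asks whether a transition reappears when $\beta=\beta_n$ tends to $0$. It does, on the same scale as for $\Z^2$.

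\begin{theorem}\label{t:window}
There are $\hat\beta_1,\hat\beta_2\in(0,\infty)$ such that for $\widehat\Q$-a.e.\ $\mu$:
\begin{enumerate}
\item[(i)] if $0\le\beta_n\le\hat\beta_1/\sqrt{\log n}$, then $W^{\beta_n}_{n,\mu}\to1$ in $L^2(\P)$, and $P^{n,\beta_n}_{0,\mu}[\mathcal A_n]-P_{0,\mu}[\mathcal A_n]\to0$ in $\P$-probability for any path events $\mathcal A_n$ not depending on $\omega$;
\item[(ii)] if $\hat\beta_2/\sqrt{\log n}\le\beta_n\le1$, then $W^{\beta_n}_{n,\mu}\to0$, $\P$-a.s.
\end{enumerate}
\end{theorem}

In case (i) the polymer inherits the invariance principle of the walk.
\medskip

The closest relatives of Theorem~\ref{t:main} concern a different model, the walk conditioned to survive among static obstacles. They are Sznitman's pinning effect \cite{S} and the localization theorems of Ding and Xu \cite{DX1,DX2}. We take our overall plan from \cite{DX1}: a local modification shows that a local growth rate has a heavy upper tail, this singles out a few islands, and loop erasure controls the travel time. The pigeonhole argument over scales behind Theorem~\ref{t:phase} is in the spirit of \cite{S2}. In the obstacle model, the growth rate is an eigenvalue, and it increases when an obstacle is removed. Here the walk is never killed, the growth rate is a quenched free energy, and no monotonicity in $\mu$ is available.
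\medskip

We now outline the proof. The favorable regions of $\CC$ are almost sealed pockets without long one-dimensional pieces. The task is to improve \emph{any} such region by a bounded modification. For this we use two small subgraphs, a \emph{loop} and a \emph{fork}. They have the same number of edges and the same law of return times, so the walk cannot tell them apart from outside. However, the fork spreads the walk over one more site, and we show that this strictly increases the free energy at high temperature (Lemma~\ref{l:switch}). It remains to see that a nearly optimal polymer must use loops. Regions without loops have volume $O(\log n)$ (Lemma~\ref{l:tips}). For small $\beta$, they are beaten by pockets whose volume is a large multiple of $\log n$ and whose interior is almost typical (Lemma~\ref{l:pocket}).
\medskip

Section~\ref{s:not} collects general estimates on partition functions. In Section~\ref{s:tubes} we show that typical regions of $\CC$ are unfavorable. Section~\ref{s:gap} reduces trapping to a tail estimate, which is proved for small $\beta$ in Section~\ref{s:loop}. Theorems~\ref{t:phase} and~\ref{t:window} are proved in Section~\ref{s:end}.
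\medskip

Constants $c,C$ depend only on $d$, $p$ and the law of $\omega$, and may vary between occurrences. Numbered constants are fixed, and $c_\beta,C_\beta$ may also depend on $\beta$. The meaning of ``large'' may depend on all fixed parameters, including $\beta$. We decrease $\beta_0\le1$ finitely many times.

\section{Notation and useful results}\label{s:not}

Let $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$, and let $\partial B(x,r)$ be its inner boundary. We write $d_\mu$ and $\deg$ for the distance and the degree in the graph of open edges, and $\theta=\Q[0\in\CC]$. By \cite[Theorems 8.18 and 8.21]{G},
\begin{equation}\label{e:finite}
\Q[0\leftrightarrow\partial B(0,r),\ 0\notin\CC]\le Ce^{-cr}.
\end{equation}
By \cite[Theorem 1.1]{AP}, $\Q[0\leftrightarrow x,\ d_\mu(0,x)>C|x|]\le Ce^{-c|x|}$. Hence $\Q$-a.s., for large $N$,
\begin{equation}\label{e:chem}
d_\mu(x,y)\le C(|x-y|+\log^2N)\qquad\text{for all }x,y\in\CC\cap B(0,5N)
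\end{equation}
(for close pairs, pass through a third site of $\CC$ at distance $\lceil3\log^2N\rceil$ from $x$).

For an event $\mathcal A$ depending on $X_0,\dots,X_n$, put
\[
W_n(x;\mathcal A)=E_x\Big[\one_{\mathcal A}\prod_{t=1}^n\zeta(t,X_t)\Big],\qquad F_n(x;\mathcal A)=\E\log W_n(x;\mathcal A)\in[-\infty,0].
\]
We omit $\mathcal A$ if there is no restriction, and write $F_n(x,y)=F_n(x;X_n=y)$. By Jensen's inequality, $F_n(x)$ is non-increasing in $n$. The Markov property gives $F_{n+m}(x,z)\ge F_n(x,y)+F_m(y,z)$, and similarly with a free endpoint. Keeping a single path gives $F_n(x,y)\ge-C_\beta n$ whenever $P_x[X_n=y]>0$. Consequently,
\begin{equation}\label{e:lip}
F_n(x)\ge F_n(y)-C_\beta d_\mu(x,y).
\end{equation}
Reversing paths and time shows that $F_n(x,y)=F_n(y,x)+\log(\deg y/\deg x)$.

Our central object is the tail of the \emph{local free energy},
\[
\Phi_T(u)=\Q[0\in\CC,\ F_T(0)\ge uT].
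\]
The event $E_T(x,u)=\{x\leftrightarrow\partial B(x,T),\ F_T(x)\ge uT\}$ depends only on the edges inside $B(x,T)$. It contains $\{x\in\CC,\ F_T(x)\ge uT\}$, and by \eqref{e:finite} its probability is at most $\Phi_T(u)+Ce^{-cT}$.

A \emph{partition function of duration $n$} is a non-zero finite sum of products $\prod_{t=1}^n\zeta(t,x_t)$, with non-negative coefficients not depending on $\omega$.

\begin{lemma}\label{l:conc}
Every partition function $Z$ of duration $n$ satisfies
\begin{equation}\label{e:conc}
\P\big[|\log Z-\E\log Z|\ge v\big]\le2\exp\big(-c_\beta\min(v^2/n,v)\big).
\end{equation}
Let $\eps_T=C_\beta\sqrt{\log T/T}$, with $C_\beta$ large. If $2\le T\le n$, and $Z_1,\dots,Z_m$ are partition functions of duration $n$ with $m\le(3T)^{2dn/T}$, then
\begin{equation}\label{e:max}
\E\log\sum_iZ_i\le\max_i\E\log Z_i+\tfrac12\eps_Tn.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z^t$ be $Z$ with the weights at time $t$ set to $1$. Then $Z/Z^t$ is a convex combination of the $\zeta(t,x)$, with coefficients independent of them. By Jensen's inequality, $|\log(Z/Z^t)|$ has a bounded exponential moment given all other times. So the martingale increments of $\log Z$ have bounded conditional exponential moments, and \eqref{e:conc} is the Bernstein inequality of \cite{LW}. A union bound gives $\E\max_i\log Z_i\le\max_i\E\log Z_i+C_\beta(\sqrt{n\log m}+\log m)$, and \eqref{e:max} follows.
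\end{proof}

Let $k=\lfloor n/T\rfloor$. The \emph{$T$-skeleton} of a path is $\mathbf x=(X_0,X_T,\dots,X_{kT})$. For any sequence $\mathbf x=(x_0,\dots,x_l)$ put $H_T(\mathbf x)=\sum_{i=1}^lF_T(x_{i-1},x_i)$. For a given skeleton, the partition function factorizes over the time blocks. So by \eqref{e:max}, for any set $\mathcal S$ of skeletons,
\begin{equation}\label{e:skel}
F_n(x;\text{the skeleton is in }\mathcal S)\le\max_{\mathbf x\in\mathcal S}H_T(\mathbf x)+\eps_Tn.
\end{equation}

\begin{lemma}\label{l:wait}
Let $T\ge2$.
\begin{enumerate}
\item[(i)] If $x,y,z$ lie in the same infinite cluster and $P_y[X_n=z]>0$, then
\[
F_n(y,z)\ge n\big(F_T(x)/T-\eps_T\big)-C_\beta\big(d_\mu(y,x)+d_\mu(x,z)+T\big).
\]
The same bound holds for $F_n(y)$, without the term $d_\mu(x,z)$.
\item[(ii)] If $n\ge T$, $u\le0$, and $F_T(X_t)\le uT$ for all $0<t<n$ on $\mathcal A$, then $F_n(y;\mathcal A)\le n(u+\eps_T)+2T|u|$.
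\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:max} there is $x'$ with $F_T(x,x')\ge F_T(x)-\frac12\eps_TT$. By reversal, $F_T(x,x')+F_T(x',x)\ge2(F_T(x)-\eps_TT)$. Go from $y$ to $x$ along a geodesic, make as many round trips $x\to x'\to x$ as possible, and go to $z$. The time left over is even and less than $2T$; spend it on one edge. If $n$ is too short for this, use a single path. For the free endpoint, let $z$ be $y$ or a neighbor of $y$. Part (ii) follows from \eqref{e:skel}.
\end{proof}

Let $\sigma_\beta^2=\operatorname{Var}\zeta(1,0)=\beta^2+O(\beta^3)$. Consider the walk killed outside some set (possibly all of $\Z^d$), with kernel $p_t$. By reversibility,
\begin{equation}\label{e:green}
g(x):=\sum_{t=1}^n\sum_yp_t(x,y)^2\le2d\sum_{t=1}^n\frac{p_{2t}(x,x)}{\deg x}.
\end{equation}
Recall that $\sum_{t\ge0}p_t(x,x)/\deg x$ is the effective resistance from $x$ to the killing set \cite[Chapter 2]{LP}. Let $Z$ be the partition function of duration $n$ of the killed walk started at $x$. Expanding in the variables $\zeta-1$ gives
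\begin{equation}\label{e:var}
\operatorname{Var}Z\le2\sigma_\beta^2g(x),\quad\text{provided that }\sigma_\beta^2g(y)\le\tfrac12\text{ for all $y$ reachable within $n$ steps}.
\end{equation}
The next lemma turns this into a bound on $\E\log Z$ with no loss in $n$. It is a reverse hypercontractive inequality in the sense of \cite{Bo,MOS}, and the tensorization in its proof is the usual one.

\begin{lemma}\label{l:hyper}
Let $\beta\le\beta_0$. If $Z$ is a partition function, and $Z'$ is the same one at inverse temperature $2\beta$, then $\E\log Z\ge3\log\E Z-\log\E[(Z')^2]$.
\end{lemma}

\begin{proof}
Let $\zeta,\zeta'$ be single weights at $\beta$ and $2\beta$. Uniformly in $q\in[0,1]$, Taylor's formula gives
\[
\E\log(1-q+q\zeta)=-\tfrac12q^2(\beta^2+O(\beta^3)),\qquad 2\log\E\sqrt{1-q+q\zeta'}\le-q^2(\beta^2+O(\beta^3)).
\]
Hence $\exp\E\log\sqrt{x+y\zeta}\ge\E\sqrt{x+y\zeta'}$ for all $x,y\ge0$. Now $Z$ is affine in each weight, with non-negative coefficients. Apply this inequality to one weight, and move the resulting expectation outside, using the concavity of the geometric mean $Y\mapsto\exp\E\log Y$. By induction on the number of weights, $\E\log Z\ge2\log\E\sqrt{Z'}$. Finally, H\"older's inequality gives $(\E\sqrt{Z'})^2\ge(\E Z')^3/\E[(Z')^2]$, and $\E Z'=\E Z$.
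\end{proof}

The last lemma rests on the classical bound for the total influence of a monotone function.

\begin{lemma}\label{l:anti}
Let $Z$ be a partition function, and let $V$ be a finite set of space-time points which every contributing path meets at least $\ell$ times. Conditionally on $\omega$ outside $V$, the probability that $\log Z$ lies in a given interval $J$ of length $w\ge1$ is at most $C_\beta w\sqrt{|V|}/\ell$.
\end{lemma}

\begin{proof}
Let $f=\log Z$ and $h=\phi(f)$, where $\phi:\mathbb R\to[0,w+2]$ is non-decreasing with slope $1$ on the $1$-neighborhood of $J$. For $i\in V$, let $f^i,h^i$ be obtained by replacing $\omega_i$ with an independent copy $\omega_i'$. By monotonicity and exchangeability,
\[
\sum_{i\in V}\E|h-h^i|=2\,\E\Big[h\sum_{i\in V}\operatorname{sgn}(\omega_i-\omega_i')\Big]\le2(w+2)\sqrt{|V|}.
\]
On the other hand, $f^i-f=\log(1+q_i(e^{\beta(\omega'_i-\omega_i)}-1))$, where $q_i$ is the share of $Z$ coming from paths through $i$. Whatever $\omega_i$ is, $|\omega_i'-\omega_i|\ge c$ with probability at least $c$. So $\E[|h-h^i|\mid\omega]\ge c_\beta q_i$ on $\{f\in J\}$. It remains to note that $\sum_iq_i\ge\ell$.
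\end{proof}

\section{Tubes and loops in $\CC$}\label{s:tubes}

Let $o\in\Z^d$, and let $e,e'$ be orthogonal unit lattice vectors. There is a \emph{tube} of length $L$ with root $o$ if the path $o,o+e,\dots,o+Le$ is open and all other edges at $o+e,\dots,o+Le$ are closed. Next, consider the five sites
\[
y=o+e,\quad a_1=y+e,\quad a_2=y+e',\quad m_1=y+e+e',\quad m_2=y+2e'.
\]
We say that $g=(o,e,e')$ is a \emph{loop}, with root $o$ and \emph{tip} $m_1$, if the open edges at these five sites are exactly
\[
oy,\quad ya_1,\quad ya_2,\quad a_1m_1,\quad a_2m_1.
\]
So a loop is a four-cycle hanging from one edge. Closing $a_2m_1$ and opening $a_2m_2$ turns it into a \emph{fork}. We call the new configuration $\mu^g$. The map $\mu\mapsto\mu^g$ is injective and preserves $\Q$ on the event that $g$ is a loop. It does not destroy any connection, and it increases distances by at most a factor $3$. In an infinite cluster, the root of a loop does not lie on the four-cycle of any loop.

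\begin{lemma}\label{l:pattern}
The probability that $z$ is connected to $\partial B(z,r)$, but is not connected inside $B(z,r)$ to the root of a tube of length $L$, is at most $\exp(-e^{-c_1L}\lfloor r/(L+1)\rfloor)$. For loops in place of tubes, it is at most $Ce^{-cr}$.
\end{lemma}

\begin{proof}
Let $h=L+1$ for tubes and $h=3$ for loops. Reveal successively the edges inside $B(z,jh)$, $0\le j<\lfloor r/h\rfloor$. If $z$ is connected inside this box to a boundary site $o$, pick such an $o$ and an outward direction $e$. The edges defining a tube or a loop at $o$ in direction $e$ are unrevealed, and lie inside $B(z,(j+1)h)$. They have the required values with probability at least $e^{-c_1L}$, respectively $c$.
\end{proof}

The next lemma is a quantitative form of the tube argument of \cite{N}; compare \cite[Lemma 6.1]{CN}. We use a test event, as in \cite[Section 3]{JL2}. Put $\alpha=1/(20d)$.

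\begin{lemma}\label{l:frac}
For every $\beta_1>0$ there is $\hat\beta_2<\infty$ such that, for large $M$, there is an event $\mathcal U_M$ with $\Q[\mathcal U_M^c]\le e^{-M^\alpha}$ and the following property. On $\mathcal U_M\cap\{0\in\CC\}$,
\[
\E\sqrt{W_M(0)}\le M^{-2d}\qquad\text{for all }\beta\in[\hat\beta_2/\sqrt{\log M},\beta_1].
\]
\end{lemma}

\begin{proof}
Constants may depend on $\beta_1$ here. Let $r=\lfloor M^{1/(8d)}\rfloor$ and $L=\lfloor\eta\log M\rfloor$. Let $\mathcal U_M$ be the event that each $z\in\CC\cap B(0,M)$ is connected inside $B(z,r)$ to the root of a tube of length $L$. For small $\eta$, Lemma~\ref{l:pattern} gives the bound on $\Q[\mathcal U_M^c]$.

On $\mathcal U_M$, let $f$ be supported in $\CC\cap B(0,M)$ and vanish at the roots. Applying the Cauchy--Schwarz inequality along a path from each $z$ to a root, we get
\[
\sum_z\deg(z)f(z)^2\le Cr^{2d}\sum_{xy\text{ open}}(f(x)-f(y))^2.
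\]
So the walk killed at the roots and outside $B(0,M)$ has spectral radius at most $1-cM^{-1/4}$. From any site, it is killed within $M^{1/3}$ steps with probability at least $1/2$. From a root, the walk spends its next $L^3$ steps in the tube with probability at least $e^{-CL}$, which exceeds $2M^{-1/4}$ for small $\eta$. Split $[0,M]$ into intervals of length $\lfloor\sqrt M\rfloor$. We find that, except with $P_0$-probability $e^{-cM^{1/4}}$, the walk spends $L^3$ consecutive steps in a tube before time $M$.

Let $\mathcal T$ be the event that, for some tube rooted in $B(0,M)$ and some interval of $L^3$ times in $[1,M]$, the $L^4$ corresponding values of $\omega$ have sum at least $\frac12\lambda'(\beta)L^3$. Since $\lambda'(\beta)\ge c\beta$, Bernstein's inequality gives $\P[\mathcal T]\le CM^{d+1}e^{-c\beta^2L^2}$. For a fixed path, under the measure $\prod_t\zeta(t,X_t)\,\mathrm d\P$, the $\omega$'s remain independent and those on the path have mean $\lambda'(\beta)$. A second application of Bernstein's inequality yields $\E[W_M(0)\one_{\mathcal T^c}]\le e^{-cM^{1/4}}+e^{-c\beta^2L^2}$. Finally,
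\[
\E\sqrt{W_M(0)}\le\P[\mathcal T]^{1/2}+\E[W_M(0)\one_{\mathcal T^c}]^{1/2},
\]
and $\beta^2L^2\ge\frac12\hat\beta_2^2\eta^2\log M$. Choose $\hat\beta_2$ large.
\end{proof}

\begin{lemma}\label{l:sparse}
Fix $\beta>0$.
\begin{enumerate}
\item[(i)] For large $M$ and all $T\ge M$, we have $\Phi_T(-1/M)\le(2T+1)^de^{-M^\alpha}$.
\item[(ii)] Fix $b\in(0,1]$ and $K<\infty$. Let $s$ be large, $s^2\le T\le s^K$ and $R\le s^K$. With probability at least $1-e^{-10ds}$, at most $s^2T^d$ sites $x\in\CC\cap B(0,R)$ satisfy $F_T(x)\ge-s^{-b}T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the translates of $\mathcal U_M$ to all sites of $B(0,T)$ occur, and let $k=\lfloor T/M\rfloor$. As in \cite{CV}, decompose according to the $M$-skeleton and use the subadditivity of the square root. This gives $\E\sqrt{W_{kM}(0)}\le((2M+1)^dM^{-2d})^k\le e^{-2k}$. Thus $F_T(0)\le F_{kM}(0)\le-4k<-T/M$.

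(ii) If there are more such sites, then $\lceil s\rceil$ of them are at mutual distances larger than $2T$. The corresponding events $E_T(x,-s^{-b})$ are independent. By (i) with $M=\lfloor s^b\rfloor$, each has probability smaller than any power of $1/s$. A union bound concludes the proof.
\end{proof}

\section{Trapping from a gap in the local free energy}\label{s:gap}

Fix $\beta>0$ and constants $b\in(0,1]$, $\kappa\ge1$, $K\ge2\kappa+2$ and $A\ge1$. Let $N$ be a power of $2$, and put $s=\log N$ and $\delta=s^{-\kappa}$. We call $N$ \emph{gapped} if there are an integer $T\in[s^{2\kappa+2},s^K]$ and $u\in[-s^{-b},0)$ such that
\begin{equation}\label{e:gap}
\Phi_T(u)\le s^AN^{-d},\qquad\Phi_T(u+\delta)\ge s^{d(K+\kappa+2)}N^{-d}.
\end{equation}
Informally, only a few sites within reach attain level $u$, and yet some site fairly close to the origin attains level $u+\delta$.

\begin{proposition}\label{p:trap}
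If infinitely many $N$ are gapped, then the conclusions of Theorem~\ref{t:main} hold, with $\gamma=b/2$, for $n$ in the union of the corresponding intervals $[N,2N]$.
\end{proposition}

\begin{proof}
Let $N$ be large and gapped, and let $n\in[N,2N]$. Put
\[
r=Ns^{-A-1},\qquad\delta'=\frac{\delta r}{100N},\qquad\tau=\lceil s^{2(\kappa+A+K+5)}\rceil.
\]
Then $\eps_T=o(\delta)$, $\eps_\tau\le\delta'/s^2$ and $\tau\ge T^2$.
\smallskip

\emph{Step 1: the islands.} Let $\mathcal I=\{x\in\CC\cap B(0,4N):F_T(x)\ge uT\}$. With $\Q$-probability at least $1-Cs^{-2}$, the following hold.
\begin{enumerate}
\item[(a)] $|\mathcal I|\le s^{A+2}$, $\mathcal I\cap B(0,r)=\varnothing$, and no two sites of $\mathcal I$ are at a distance in $(2T,r]$.
\item[(b)] Some $x_*\in\CC\cap B(0,N\delta/s)$ has $F_T(x_*)\ge(u+\delta)T$.
\item[(c)] Each box $B(x,\tau^{d+2})$, $x\in B(0,2N)$, contains at most $s^2\tau^d$ sites of $\CC$ with $F_\tau\ge-s^{-b/3}\tau$.
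\end{enumerate}
Indeed, (a) follows from first moment bounds; the expected number of forbidden pairs is at most $CN^dr^d(s^AN^{-d})^2\le Cs^{-3}$. For (b), take $c(N\delta/(sT))^d$ sites of the box at mutual distances larger than $2T$. The events $E_T(x,u+\delta)$ at these sites are independent, and their probabilities add up to at least $cs^d$. Then use \eqref{e:finite}. Property (c) is Lemma~\ref{l:sparse}(ii). Since $N$ runs through powers of $2$, the Borel--Cantelli lemma allows us to assume (a)--(c) and \eqref{e:chem}. We also assume $0\in\CC$.

By (a), we can choose sites $z_j\in\mathcal I$, at mutual distances larger than $r$, such that the boxes $B(z_j,2T)$ cover $\mathcal I$. Define
\[
S_j=\CC\cap B(z_j,2\tau),\qquad\Lambda(x)=F_\tau(x)/\tau,\qquad\Lambda_j=\max_{S_j}\Lambda.
\]
Call $j$ \emph{deep} if $\Lambda_j\ge u+\delta/2$. By Lemma~\ref{l:wait}(ii),
\begin{equation}\label{e:off}
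\Lambda(x)\le u+0.1\delta\qquad\text{for }x\in\CC\cap B(0,2N)\text{ outside }\textstyle\bigcup_jS_j.
\end{equation}
By Lemma~\ref{l:wait}(i), (b) and \eqref{e:chem}, we have $F_n(0)\ge n(u+0.9\delta)$.
\smallskip

\emph{Step 2: efficient skeletons.} Let $k=\lfloor n/\tau\rfloor$ and $H=H_\tau$. Call a $\tau$-skeleton $\mathbf x=(x_0,\dots,x_k)$ from $0$ \emph{efficient} if $H(\mathbf x)\ge F_n(0)-2\eps_\tau n$. By \eqref{e:skel} and \eqref{e:conc}, except with $\P$-probability $e^{-\sqrt n}$, the inefficient skeletons have polymer measure at most $e^{-\sqrt n}$. We claim:
\begin{equation}\label{e:claim}
\begin{minipage}{0.82\linewidth}
for every efficient $\mathbf x$ there are a deep $j$ and $l\le3ns^{-2b/3}/\tau$ such that $x_l\in S_j$, and $x_i\in B(z_j,r/2)$ for all $i\ge l$.
\end{minipage}
\end{equation}
Let $\mathbf x'$ be any sequence with $l'\le k$ steps from $0$ to a site of some $S_j$. One possible strategy is to follow $\mathbf x'$ and then wait as in Lemma~\ref{l:wait}(i). It gives $F_n(0)\ge H(\mathbf x')+(k-l')\tau\Lambda_j-2\eps_\tau n$. So an efficient $\mathbf x$ satisfies
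\begin{equation}\label{e:comp}
H(\mathbf x)\ge H(\mathbf x')+(k-l')\tau\Lambda_j-4\eps_\tau n.
\end{equation}

Each step of $\mathbf x$ contributes $F_\tau(x_i,x_{i+1})\le\tau\Lambda(x_i)$, and $H(\mathbf x)\ge n(u+0.8\delta)$. So by \eqref{e:off}, $\mathbf x$ visits some $S_j$, and the largest value $\bar\Lambda$ of $\Lambda_j$ over the visited $S_j$ is at least $u+0.7\delta$. All $\Lambda(x_i)$ are at most $\bar\Lambda$. Let $l$ be the first index at which $\mathbf x$ is in a set $S_j$ with $\Lambda_j\ge\bar\Lambda-\delta'$, and fix this $j$. It is deep.

Suppose that $\mathbf x$ leaves $B(z_j,r/2)$ after index $l$. Then at least $r/(4\tau)$ of its steps after $l$ start at sites satisfying \eqref{e:off}. Hence
\[
H(\mathbf x)\le H(x_0,\dots,x_l)+(k-l)\tau\bar\Lambda-0.15\,\delta r.
\]
This contradicts \eqref{e:comp} for $\mathbf x'=(x_0,\dots,x_l)$, because $\delta'n+4\eps_\tau n\le0.04\,\delta r$. So $\mathbf x$ stays in $B(z_j,r/2)$. It follows that $\Lambda_j=\bar\Lambda$, and that $\Lambda(x_i)\le\Lambda_j-\delta'$ for all $i<l$.

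Now let $\mathbf x'$ be the loop erasure of $(x_0,\dots,x_l)$, with $l'$ steps. Each erased step contributes at most $\tau(\Lambda_j-\delta')$, so
\[
H(\mathbf x)\le H(\mathbf x')+(k-l')\tau\Lambda_j-(l-l')\tau\delta'.
\]
By \eqref{e:comp}, $(l-l')\tau\le4n/s^2$. The sites of $\mathbf x'$ are distinct. So by (c), among any $\tau^{d+1}$ consecutive ones, at least half have $\Lambda<-s^{-b/3}$. All contributions to $H$ are non-positive, whence
\[
-ns^{-b}\le H(\mathbf x)\le H(\mathbf x')\le-(l'/2-\tau^{d+1})\,\tau s^{-b/3}.
\]
Thus $l'\tau\le2ns^{-2b/3}+2\tau^{d+2}$, which proves \eqref{e:claim}.
\smallskip

\emph{Step 3: no long excursions.} Let $j$ be deep, $\tau^2\le\ell\le n$, and $x,y\in S_j$ with $|x|\le n$ and $P_x[X_\ell=y]>0$. Let $\mathcal A$ be the event that $X_t\notin\mathcal I$ for $0<t<\ell$. By Lemma~\ref{l:wait},
\[
F_\ell(x;\mathcal A)\le\ell(u+0.1\delta),\qquad F_\ell(x)\ge F_\ell(x,y)\ge\ell(u+0.4\delta).
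\]
By \eqref{e:conc}, except with $\P$-probability $4e^{-c_\beta\delta^2\ell}$, we have $W_\ell(x;\mathcal A)\le e^{-\delta\ell/10}W_\ell(x;X_\ell=y)$. The same holds for every time shift of $\omega$. There are polynomially many choices of $j,\ell,x,y$ and the shift, and $\delta^2\ell\ge s^4$. Now use the Markov property of the polymer measure. Except with $\P$-probability $e^{-s^3}$, the following event has polymer measure at most $e^{-s^3}$: for some deep $j$ and some $t_1+\tau^2\le t_2\le n$, one has $X_{t_1}\in S_j$, the path avoids $\mathcal I$ during $(t_1,t_2)$, and either $X_{t_2}\in S_j$ or $t_2=n$.

Consider a path outside this event whose skeleton is efficient, and take $j,l$ from \eqref{e:claim}. After time $l\tau$ it can meet $\mathcal I$ only in $S_j$. So all its later excursions from $S_j$ last less than $\tau^2$, and it stays in $B(z_j,2\tau^2)$. Moreover, $r<|z_j|\le(l+2)\tau\le n(\log n)^{-b/2}$. Let $\mathcal Z_n=\{z_j:|z_j|\le n(\log n)^{-b/2}\}$, and choose $\Gamma$ large. We have shown that
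\begin{equation}\label{e:union}
\P\Big[P^{n,\beta}_{0,\mu}\Big[\bigcup_{z\in\mathcal Z_n}\mathcal L_n(z)\Big]\ge1-e^{-s^2}\Big]\ge1-e^{-s^2}.
\end{equation}
Part (i) follows by the Borel--Cantelli lemma.
\smallskip

\emph{Step 4: a single island.} Let $Z_z=W_n(0;\mathcal L_n(z))$, for those $z\in\mathcal Z_n$ for which this is not identically zero. For $z'\ne z$, the variable $Z_{z'}$ does not depend on $\omega$ in $V=[n/2,n]\times B(z,(\log n)^\Gamma)$. By Lemma~\ref{l:anti},
\[
\P\big[|\log Z_z-\log Z_{z'}|\le2\log n\big]\le C_\beta(\log n)^{1+d\Gamma}n^{-1/2}.
\]
Sum over the at most $(\log n)^{2\Gamma}$ pairs. With probability at least $1-\frac12n^{-1/3}$, the largest $Z_z$ exceeds each of the others by a factor $n^2$. Together with \eqref{e:union}, this gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{t:main}: turning a loop into a fork}\label{s:loop}

In this section $\beta\le\beta_0$. It matters that the constants $c$, $C$ do not depend on $\beta$. A time $t\in[1,T-1]$ is a \emph{passage} through the loop or fork $g$ if $X_{t-1},X_{t+1}\in\{a_1,a_2\}$. Let $N_g$ be the number of passages. We indicate the configuration by a superscript when needed.

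\begin{lemma}\label{l:switch}
Let $g$ be a loop of $\mu$, and let $x$ not be one of its five sites. Let $\delta_0>0$ and $\mathcal A=\{N_g\ge\delta_0T\}$. Then
\[
F_T^{\mu^g}(x;\mathcal A)\ge F^\mu_T(x;\mathcal A)+c\beta^2\delta_0^2T-C.
\]
\end{lemma}

\begin{proof}
We may assume that $P_{x,\mu}[\mathcal A]>0$. Setting $\zeta(T,\cdot)=1$ changes each $F_T$ by at most $\lambda(\beta)$, and we do so.
\smallskip

\emph{Step 1: interpolation.} The \emph{trace} of a path is obtained by replacing the five sites of $g$ with a single symbol. By parity, the trace determines the times spent in $\{a_1,a_2\}$, and hence the passages. Sum over the paths with a given trace. A sojourn in $g$ which is in $\{a_1,a_2\}$ at the times $t_0,t_0+2,\dots,t_1$ contributes the factor
\begin{equation}\label{e:prod}
\one^\top\,\Xi_{t_0}M_{t_0+1}\Xi_{t_0+2}\cdots M_{t_1-1}\Xi_{t_1}\,\one .
\end{equation}
Here $\one=(1,1)^\top$ and $\Xi_t=\operatorname{diag}(\zeta(t,a_1),\zeta(t,a_2))$. With $J=\one\one^\top$, the matrix $M_t$ is
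\[
M_t^{\rm loop}=\tfrac16\zeta(t,y)J+\tfrac14\zeta_0(t)J\qquad\text{or}\qquad M_t^{\rm fork}=\tfrac16\zeta(t,y)J+\tfrac12\operatorname{diag}(\zeta_1(t),\zeta_2(t)),
\]
where $\zeta_i(t)=\zeta(t,m_i)$ for $i=1,2$. For the loop we have replaced $\zeta(t,m_1)$ by an independent copy $\zeta_0(t)$, which does not change the law. All other factors are the same for $\mu$ and $\mu^g$, and do not involve the weights at the $a_i$ and $m_i$.

Let $Z$ be the sum over the traces in $\mathcal A$ when, independently for each $t$, we use $M_t^{\rm fork}$ with probability $\vartheta$ and $M_t^{\rm loop}$ otherwise. Then
\[
\frac{\mathrm d}{\mathrm d\vartheta}\E\log Z=\sum_t\E\big[\log Z^{t,\rm fork}-\log Z^{t,\rm loop}\big],
\]
where the superscript fixes the choice at time $t$. Let $\tilde q_t$ be the share of $Z$ coming from traces with a passage at $t$. We show below that the $t$-th term is at least $c\beta^2\E[\tilde q_t^2]$. Since $\sum_t\tilde q_t\ge\delta_0T$, we have $\sum_t\tilde q_t^2\ge\delta_0^2T$, and the lemma follows by integrating over $\vartheta\in[0,1]$.
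\smallskip

\emph{Step 2: one time.} Fix $t$, condition on the choices at all other times, and write $\zeta_i=\zeta_i(t)$. Let $Z^0$ be the sum with $M_t=(\frac16\zeta(t,y)+\frac14)J$. Let $\langle\cdot\rangle$ be the corresponding probability measure on traces. Let $I$ be the indicator of a passage at $t$, and put $q=\langle I\rangle$. We may assume that $q>0$. For a trace with $I=1$, the relevant factor \eqref{e:prod} has the form $f_-^\top M_tf_+$. Define $\epsilon_\pm\in(-1,1)$ by requiring $f_\pm$ to be proportional to $(1+\epsilon_\pm,1-\epsilon_\pm)$. With $\chi=3/(3+2\zeta(t,y))$, we get $Z^{t,\rm loop}=Z^0(1+U_1)$ and $Z^{t,\rm fork}=Z^0(1+U_2)$, where
\begin{align*}
U_1&=\chi q(\zeta_0-1),\\
U_2&=\tfrac12\chi q(\zeta_1+\zeta_2-2)+\tfrac12\chi\big\langle I\big[\epsilon_-\epsilon_+(\zeta_1+\zeta_2)+(\epsilon_-+\epsilon_+)(\zeta_1-\zeta_2)\big]\big\rangle.
\end{align*}
Both $1+U_1$ and $1+U_2$ are at least $1-\chi$. The variables $\zeta_0,\zeta_1,\zeta_2$ are independent of everything else in these formulas. So $\E U_1=0$ and $\E U_2=\E[\chi\langle I\epsilon_-\epsilon_+\rangle]$. Now exchange the indices $1$ and $2$ in the weights at the $a_i$ and $m_i$, at all times after $t$. This preserves $\P$. It also preserves the weight of every trace in $Z^0$, because there $M_t$ is a multiple of $J$. It fixes $\chi$ and $\epsilon_-$, and changes the sign of $\epsilon_+$. Hence $\E U_2=0$.
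\smallskip

\emph{Step 3: the imbalances $\epsilon_\pm$ are of order $\beta$.} For a positive vector $f$ let
\[
\epsilon(f)=\frac{|f_1-f_2|}{f_1+f_2}=\tanh\big(\tfrac12|\log(f_1/f_2)|\big).
\]
Let $h_{t'}$ be the sum of $|\omega(t',\cdot)|$ over the five sites, with $h_{t'}=0$ for $t'\le0$. Then $\epsilon(\Xi_{t'}f)\le\epsilon(f)+\beta h_{t'}$ and $\epsilon(M^{\rm loop}_{t'}f)=0$. For the fork, put $D=\operatorname{diag}(\zeta_1(t'),\zeta_2(t'))$. In terms of $\ell^1$-norms,
\[
\epsilon(M^{\rm fork}_{t'}f)=\epsilon(Df)\,\frac{3|Df|_1}{3|Df|_1+2\zeta(t',y)|f|_1}\le\tfrac35e^{\beta h_{t'}}\big(\epsilon(f)+\beta h_{t'}\big).
\]
All these matrices are symmetric, and $\epsilon(\one)=0$. Iterating, we obtain for every trace
\[
|\epsilon_\pm|\le\mathcal E_\pm:=\beta\sum_{k\ge0}(\tfrac35)^kH_k^\pm e^{\beta H_k^\pm},\qquad H_k^\pm=\sum_{i=1}^{2k+1}h_{t\pm i}.
\]

Define norms by $\|Y\|_j^j=\E[q^2|Y|^j]/\E[q^2]$. The weight of each trace is affine in each $\zeta$, with non-negative coefficients. So changing one value of $\omega$ by $w$ changes $q$ by a factor at most $e^{\beta|w|}$. Let $Y\ge0$ be a function of $k$ values of $\omega$, and let $S$ be the sum of their moduli. Comparing $q$ with its value when these $k$ variables vanish, we get
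\[
\frac{\E[q^2Y]}{\E[q^2]}\le\frac{\E[Ye^{2\beta S}]}{\E[e^{-2\beta S}]}\le e^{C\beta k}\,\E[Y^2]^{1/2}.
\]
Thus $\|H_k^\pm e^{\beta H_k^\pm}\|_{12}\le C(k+1)e^{C\beta k}$. For small $\beta_0$ we conclude that
\[
\|\mathcal E_\pm\|_{12}\le C\beta,\qquad\|\zeta_i-1\|_{12}\le C\beta,\qquad\|1/\chi\|_{12}+\|1/(1-\chi)\|_{12}\le C.
\]

\emph{Step 4: expansion.} By Step 3 and H\"older's inequality, $U_2=\frac12\chi q(\zeta_1+\zeta_2-2)+q\Delta$ with $\|\Delta\|_4\le C\beta^2$. Therefore
\[
\E U_1^2=\sigma_\beta^2\,\E[\chi^2q^2],\qquad\E U_2^2\le\tfrac12\sigma_\beta^2\,\E[\chi^2q^2]+C\beta^3\E[q^2],\qquad\E\Big[\frac{|U_i|^3}{1-\chi}\Big]\le C\beta^3\E[q^2].
\]
For $U\ge-\chi$ we have $|\log(1+U)-U+\frac12U^2|\le|U|^3/(1-\chi)$. Also $\E[\chi^2q^2]\ge c\,\E[q^2]$, since $\|1/\chi\|_2\le C$. So for small $\beta_0$,
\[
\E\log(1+U_2)-\E\log(1+U_1)\ge\tfrac14\sigma_\beta^2\,\E[\chi^2q^2]-C\beta^3\E[q^2]\ge c\beta^2\E[q^2].
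\]
Finally, for either choice at time $t$, we have $\tilde q_t\le q\,(1+2\zeta_0+2\zeta_1+2\zeta_2)/(1-\chi)$. Hence $\E[\tilde q_t^2]\le C\E[q^2]$, which completes the proof.
\end{proof}

For the rest of the section, $s$ is large and
\[
\kappa=12d+16,\qquad T=\lceil s^{2\kappa+2}\rceil,\qquad T_0=\lceil s^3\rceil.
\]

\begin{lemma}\label{l:tips}
There is $c_2\in(0,1]$, not depending on $\beta$, such that with $\Q$-probability at least $1-e^{-10ds}$, for all $z\in\CC\cap B(0,T+3)$,
\[
F_{T_0}(z;\ X_t\text{ is not a tip for any }0<t<T_0)\le-c_2\beta^2T_0/s.
\]
\end{lemma}

\begin{proof}
Tile $\Z^d$ by cubic cells of side $r_0$, and consider those contained in $B(0,3T)$. Call a cell \emph{poor} if it contains a site $z$ which is connected to $\partial B(z,r_0)$, but is not connected inside $B(z,r_0)$ to the root of a loop. These events have a range of dependence of boundedly many cells. So by Lemma~\ref{l:pattern}, any $k$ given cells are all poor with probability at most $\rho^k$, where $\rho\to0$ as $r_0\to\infty$.

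Let $\mathcal K$ be the union of those connected components of poor cells which have more than $\log^2s$ cells. The number of possible such unions with $k$ cells in total is at most $C^k(CT^d)^{k/\log^2s}\le(2C)^k$. Fixing $r_0$ large, we get $|\mathcal K|\le Cs$ with probability at least $1-e^{-10ds}$. Assume this.

Let $m=\lceil\log^5s\rceil$. From any $x\in\CC\cap B(0,2T)\setminus\mathcal K$, the walk visits a tip during $[1,m]$ with probability at least $c$. Indeed, if the cell of $x$ is not poor, a tip is within bounded distance $d_\mu$. Otherwise, $x$ lies in a component with $v\le C\log^2s$ sites. The Green function killed outside this component is at most $2dv$, so the walk leaves it in expected time at most $2dv^2$. It is then in a cell which is not poor.

Let $Z_t$ be the partition function of duration $t$ from $z$, restricted to paths avoiding the tips during $[1,t]$. We may assume that it is positive for $t<T_0$. Let $\rho_t$ be the law of the endpoint under the corresponding polymer measure. Put $D_t=\E\log Z_t-\E\log Z_{t+1}\ge0$ and $\pi_t=\P[\rho_t(\mathcal K)\ge\frac12]$. The inequality $\log(1+U)\le U-\frac12U^2+\frac13U^3$ shows that, for every probability vector $\nu$ and small $\beta_0$,
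\[
\E\log\sum_x\nu(x)\zeta(1,x)\le-\tfrac14\beta^2\sum_x\nu(x)^2.
\]
If $\rho_t(\mathcal K)\ge\frac12$, then one step later half of the mass is carried by at most $2d|\mathcal K|$ sites. Hence $D_t\ge c\beta^2\pi_t/s$. If $\rho_t(\mathcal K)<\frac12$, then the conditional mean of $Z_{t+m}/Z_t$ is at most $1-c$. Hence $D_t+\dots+D_{t+m-1}\ge c(1-\pi_t)$. Sum both bounds over $t<T_0-m$, and use $1/m\ge\beta^2/s$. This gives $\sum_{t<T_0-1}D_t\ge c\beta^2T_0/s$, as required.
\end{proof}

Put $c_3=c_2/4$. We can now show that the tail $\Phi_T$ decreases slowly.

\begin{proposition}\label{p:tail}
For large $s$ and all $u\ge-c_3\beta^2/s$,
\[
\Phi_T(u+2s^{-\kappa})\ge cT^{-d}\big(\Phi_T(u)-2e^{-10ds}\big).
\]
\end{proposition}

\begin{proof}
The \emph{core} is the set of $z\in\CC\cap B(0,2T)$ with $F_{T_0}(z)\ge-T_0/s$. By Lemma~\ref{l:sparse}(ii), except with probability $2e^{-10ds}$, the core has at most $s^2T_0^d$ sites and the conclusion of Lemma~\ref{l:tips} holds. Let $\mu$ have these two properties, and suppose that $0\in\CC$ and $F_T(0)\ge uT$. If $0$ lies on the four-cycle of a loop, let $x$ be its root; otherwise let $x=0$. Then $x$ lies on no loop, and $F_T(x)\ge uT-C_\beta$ by \eqref{e:lip}.

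Let $\mathcal G$ be the set of loops in $\CC$ whose tip is within distance $T_0$ of the core. Then $|\mathcal G|\le s^{6d+3}$. Put $\delta_0=s^{-6d-7}$ and
\[
\mathcal B=\{N_g<\delta_0T\text{ for all }g\in\mathcal G\}.
\]
Cut $[0,T]$ into blocks of length $T_0$. Mark a block if it starts in the core and visits a tip at an interior time. Such a visit is a passage through a loop of $\mathcal G$. So on $\mathcal B$ at most $s^{-4}T$ blocks are marked, which is a vanishing fraction. Fix the $T_0$-skeleton and the marks. Each unmarked block then contributes at most $-c_2\beta^2T_0/s$ to the expected logarithm, by the definition of the core or by Lemma~\ref{l:tips}. Since $\eps_{T_0}=o(1/s)$, inequality \eqref{e:max} gives
\[
F_T(x;\mathcal B)\le-\tfrac12c_2\beta^2T/s<F_T(x)-\eps_TT.
\]
Apply \eqref{e:max} again, to $\mathcal B$ and the events $\{N_g\ge\delta_0T\}$. We find $g\in\mathcal G$ with $F_T(x;N_g\ge\delta_0T)\ge F_T(x)-\eps_TT$. By Lemma~\ref{l:switch} and \eqref{e:lip},
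\[
F_T^{\mu^g}(0)\ge uT+c\beta^2s^{-12d-14}T-\eps_TT-C_\beta\ge(u+2s^{-\kappa})T.
\]
The origin is still in an infinite cluster of $\mu^g$. There are at most $CT^d$ possible triples $g$, and for each of them $\mu\mapsto\mu^g$ is injective and measure preserving. The claim follows.
\end{proof}

It remains to show that the best regions within reach are above the threshold $-c_3\beta^2/s$.

\begin{lemma}\label{l:pocket}
If $\beta_0$ is small enough, then $\Phi_T(-c_3\beta^2/s)\ge e^{-s}$ for large $s$.
\end{lemma}

\begin{proof}
Let $M$ be a large integer, fixed below independently of $\beta$, and let $L=\lfloor1/(40d\beta^2)\rfloor$. Let $R$ be the largest multiple of $M$ with $R^d\le Ms/C_1$. Put $Q=[0,R]^d\cap\Z^d$, and let the \emph{walls} consist of the sites of $Q$ with a coordinate divisible by $M$. Let $e_1$ be the first basis vector and $w=-Le_1$. We impose the following independent conditions.
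\begin{enumerate}
\item[(a)] All edges between wall sites are open.
\item[(b)] The straight path from $0$ to $w$ is open. All other edges at its interior sites, and all other edges leaving $Q$, are closed.
\item[(c)] All edges in the surface of $[-L,R+L]^d$ are open, and this surface is connected to infinity from outside.
\item[(d)] At least $\theta|Q|/2$ sites of $Q$ are connected inside $Q$ to the walls.
\end{enumerate}
Each site of $Q$ is connected to the walls with probability at least $\theta$, so (d) has probability at least $\theta/2$. The other conditions prescribe $CR^d/M+o(s)$ edges, and the connection in (c) has probability at least $\theta$. For a suitable $C_1=C_1(d,p)$, all four hold with probability at least $e^{-s}$. In that case $0\in\CC$.

Let $G$ be the set of sites that can be reached from $0$ without visiting $w$, and kill the walk at $w$. Take the test function equal to $1$ on $G\cap Q$ and decreasing linearly to $0$ along the path. It shows that the principal eigenvalue of the killed walk is at least $1-C/(LR^d)$. From a point $x\in G$ where the principal eigenfunction is maximal, the walk therefore survives $T$ steps with probability at least $\exp(-CT/(LR^d))$.

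Every site of $G\cap Q$ is joined to $M\Z^d\cap Q$ by an open path of length at most $CM^d$. The walls contain a cube of $\Z^d$ with each edge subdivided $M$ times. Effective resistances in cubes of $\Z^d$ are uniformly bounded, because $d\ge3$. Hence the resistance from any site of $G$ to $w$ is at most $L+CM^d$. This is at most $2L$ if $\beta_0$ is small in terms of $M$. By \eqref{e:green}, $g\le4dL$ on $G$, while $\sigma_{2\beta}^2\le5\beta^2$. By \eqref{e:var}, the killed partition function at $2\beta$ has second moment at most $2$. Now Lemma~\ref{l:hyper} and \eqref{e:lip} give
\[
F_T(0)\ge-\frac{CT}{LR^d}-\log2-C_\beta|G|\ge-\frac{C'\beta^2T}{Ms}.
\]
Here $C'$ depends neither on $M$ nor on $\beta$, and we used $|G|=O(s)=o(T/s)$. Choose $M\ge C'/c_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $b=1$, $\kappa=12d+16$, $K=2\kappa+3$ and $A=d(2K+\kappa+2)+1$. Let $N$ be a large power of $2$ and $s=\log N$. Since $F_T(0)$ takes finitely many values, there is a largest $u_0$ with $\Phi_T(u_0)\ge s^AN^{-d}$. By Lemma~\ref{l:pocket}, $u_0\ge-c_3\beta^2/s\ge-1/s$. Put $u=u_0+s^{-\kappa}$. The first inequality of \eqref{e:gap} holds by the choice of $u_0$, and the second by Proposition~\ref{p:tail}. The second also forces $u<0$. So every large $N$ is gapped, and Proposition~\ref{p:trap} applies.
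\end{proof}

\section{Proofs of Theorems~\ref{t:phase} and~\ref{t:window}}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:phase}]
For large $v$, let $U_T(v)$ be the largest $u$ with $\Phi_T(u)\ge e^{-v}$. We claim that
\begin{equation}\label{e:quant}
-v^{-1/(3d)}\le U_T(v)\le-v^{-41d}\qquad\text{whenever }v^{41d}\le T\le e^v.
\end{equation}
The upper bound is Lemma~\ref{l:sparse}(i) with $M=\lceil v^{40d}\rceil$.

For the lower bound, fix $\mu$ with $0\in\CC$ and $\mathfrak f(\beta,\mu)=0$, and let $M=\lfloor cv^{1/d}\rfloor$. The function $F_M$ takes finitely many values. So by Lemma~\ref{l:wait}(ii), some $x\in\CC$ has $F_M(x)\ge-\eps_MM$. Prescribe inside $B(0,M)$ the translate of the configuration in $B(x,M)$. Open all edges leaving $B(0,M)$ and all edges in the surface of $B(0,M+1)$, and connect this surface to infinity. This has probability at least $e^{-CM^d}\ge e^{-v}$. On this event $0\in\CC$, and Lemma~\ref{l:wait}(i) gives $F_T(0)\ge-2\eps_MT-C_\beta M\ge-v^{-1/(3d)}T$. This proves \eqref{e:quant}.

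Put $B=150d^2$, $\kappa=B+42d$, $K=2B(2\kappa+2)$, $A=d(K+\kappa+2)+1$ and $b=1/(3d)$. Given a large integer $v_0$, let $v_1=v_0^B$ and $T=v_1^{2\kappa+2}$. By \eqref{e:quant}, $U_T(v_1)-U_T(v_0)\ge\frac12v_0^{-41d}$. So there is an integer $v\in[v_0,v_1)$ with
\[
U_T(v+1)-U_T(v)\ge\tfrac12v^{-41d-B}.
\]
Let $N\ge2$ be the smallest power of $2$ with $s^{A-1}N^{-d}\le e^{-v-1}$, where $s=\log N$. Then $s\sim v/d$ and $e^{-v}\le s^AN^{-d}$. Moreover, $s^{2\kappa+2}\le T\le s^K$. The level $u=U_T(v)+s^{-\kappa}$ satisfies $u\ge-s^{-b}$ and $u+s^{-\kappa}\le U_T(v+1)$. Hence \eqref{e:gap} holds and $N$ is gapped. As $v_0$ is arbitrary, Proposition~\ref{p:trap} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:window}]
Part (ii) follows from Lemma~\ref{l:frac} with $\beta_1=1$ and $M=n$, using the Borel--Cantelli lemma first for $\Q$ and then for $\P$.

For (i) we use Abe's estimate \cite[Theorem 1.1 and Remark 2.2]{A}. It states that $\Q$-a.s., for large $n$, the largest cluster in $B(0,n)$ contains all open paths in this box of diameter larger than $C\log n$, and all effective resistances in that cluster are at most $C\log n$. Apply this to $B(0,3n)$. For each $x\in\CC\cap B(0,n)$, the resistance from $x$ to the complement of $B(x,n)$ is then at most $C\log n$. A walk which returns to $x$ within $2n$ steps has not left $B(x,n)$. So \eqref{e:green}, for the walk without killing, gives $g(x)\le C\log n$. Moreover, $g(0)$ is bounded in $n$, since $\CC$ is transient \cite{GKZ}. For small $\hat\beta_1$, \eqref{e:var} yields $\operatorname{Var}W^{\beta_n}_{n,\mu}\le2\sigma_{\beta_n}^2g(0)\to0$.

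Finally, let $X'$ be an independent copy of the walk, and let $L_n$ count the times $t\in[1,n]$ with $X_t=X_t'$. Then
\[
\operatorname{Var}W_n(0;\mathcal A_n)=E_0^{\otimes2}\big[\big((1+\sigma_{\beta_n}^2)^{L_n}-1\big)\one_{\mathcal A_n}(X)\one_{\mathcal A_n}(X')\big]\le\operatorname{Var}W^{\beta_n}_{n,\mu}.
\]
Since $\E W_n(0;\mathcal A_n)=P_{0,\mu}[\mathcal A_n]$, the last assertion of (i) follows.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(1)] We expect Theorem~\ref{t:phase} to hold for all $n$, but we have not proved this. By Proposition~\ref{p:trap}, it would suffice to verify \eqref{e:gap} at every scale. For larger $\beta$, our argument does not exclude that the best regions contain no loops.
\item[(2)] The exponents $\gamma$ and $\Gamma$ are not optimal. We also leave open whether the selected island is determined by $\mu$ alone with high probability, as it is for static obstacles \cite{DX2}.
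\item[(3)] Theorem~\ref{t:window} identifies the scale of the transition. We do not know whether it occurs at a single value of $\beta_n\sqrt{\log n}$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}
\bibitem{A} Y.~Abe. Effective resistances for supercritical percolation clusters in boxes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 2015. arXiv:1306.5580.
\bibitem{AP} P.~Antal and A.~Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24, 1996.
\bibitem{BB} N.~Berger and M.~Biskup. Quenched invariance principle for simple random walk on percolation clusters. \emph{Probab. Theory Related Fields} 137, 2007.
\bibitem{Bo} C.~Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180, 1982.
\bibitem{CV} F.~Comets and V.~Vargas. Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA} 2, 2006.
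\bibitem{CY} F.~Comets and N.~Yoshida. Directed polymers in random environment are diffusive at weak disorder. \emph{Ann. Probab.} 34, 2006.
\bibitem{CSZ} C.~Cosco, I.~Seroussi and O.~Zeitouni. Directed polymers on infinite graphs. \emph{Comm. Math. Phys.} 386, 2021.
\bibitem{CN} F.~Cottini and M.~Nitzschner. Non-coincidence of critical points for directed polymers on supercritical percolation clusters. arXiv:2510.24532.
\bibitem{DX1} J.~Ding and C.~Xu. Poly-logarithmic localization for random walks among random obstacles. \emph{Ann. Probab.} 47, 2019.
\bibitem{DX2} J.~Ding and C.~Xu. Localization for random walks among random obstacles in a single Euclidean ball. \emph{Comm. Math. Phys.} 375, 2020.
\bibitem{G} G.~Grimmett. \emph{Percolation}, second edition. Springer, 1999.
\bibitem{GKZ} G.~Grimmett, H.~Kesten and Y.~Zhang. Random walk on the infinite cluster of the percolation model. \emph{Probab. Theory Related Fields} 96, 1993.
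\bibitem{JL1} S.~Junk and H.~Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.
\bibitem{JL2} S.~Junk and H.~Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.
\bibitem{LW} Q.~Liu and F.~Watbled. Exponential inequalities for martingales and asymptotic properties of the free energy of directed polymers in a random environment. \emph{Stochastic Process. Appl.} 119, 2009.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MP} P.~Mathieu and A.~Piatnitski. Quenched invariance principles for random walks on percolation clusters. \emph{Proc. R. Soc. A} 463, 2007.
\bibitem{MOS} E.~Mossel, K.~Oleszkiewicz and A.~Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.} 23, 2013.
\bibitem{N} M.~Nitzschner. Absence of weak disorder for directed polymers on supercritical percolation clusters. arXiv:2205.06206.
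\bibitem{S2} A.-S.~Sznitman. Fluctuations of principal eigenvalues and random scales. \emph{Comm. Math. Phys.} 189, 1997.
\bibitem{S} A.-S.~Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.
\end{thebibliography}

\end{document}
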